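\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[left=2.7cm,right=2.7cm,top=2.8cm,bottom=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Ex}{\mathbb E}
\newcommand{\iu}{{\rm i}}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathscr M}
\newcommand{\eps}{\varepsilon}
\newcommand{\hol}{\operatorname{hol}}

\title[A converse to the diamagnetic inequality]{A converse to the diamagnetic inequality\\ and ground states for fractional magnetic operators}
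\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every magnetic energy of order $2s\in(0,2]$ is equivalent, at the level of densities, to an electric energy with an explicit potential. The constants depend only on $s$ and on the dimension, and nothing is assumed about the size, sign or oscillation of the field. Two-sided bounds for Hardy--Sobolev constants and for eigenvalues follow, as well as an existence theorem for ground states which involves no problem at infinity.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{9cm}\small\tableofcontents\end{minipage}
\end{center}

\section{Introduction and results}

For $0<s\le1$, the operator $(-\Delta)^s$ generates an isotropic L\'evy process in $\R^N$, and a magnetic potential $A:\R^N\to\R^N$ attaches a phase to each of its paths. When $s=1$ this leads to the magnetic Laplacian $-(\nabla-\iu A)^2$, see \cite{AHS}. When $s<1$ there are several possibilities, surveyed in \cite{I}. One can take the power of order $s$ of the magnetic Laplacian \cite{FLS}, or one can attach a phase to each jump and set
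\begin{equation}\label{operator}
(-\Delta)^s_Au(x)=c_{N,s}\lim_{\eps\searrow0}\int_{B_\eps^c(x)}\frac{u(x)-\omega(x,y)u(y)}{|x-y|^{N+2s}}\,dy,
\qquad \omega(x,y)=e^{\iu(x-y)\cdot A\left(\frac{x+y}2\right)}.
\end{equation}
This mid-point rule goes back to Ichinose and Tamura \cite{IT}. Integrating $A$ along the segment instead gives the gauge covariant operator of \cite{IMP}.

Let $H$ be one of these operators, with quadratic form $\E$ and form domain $\HH$. Ground states of
\begin{equation}\label{prob}
Hu+u=|u|^{p-2}u\quad\text{in $\R^N$}
\end{equation}
are multiples of the solutions to
\begin{equation}\label{M}
\M=\inf\Big\{\E(u)+\|u\|_2^2:\ u\in\HH,\ \|u\|_p=1\Big\}.
\end{equation}
This problem was studied by Esteban and Lions \cite{EL} for $s=1$, and by d'Avenia and Squassina \cite{DS} for the operator \eqref{operator} in $\R^3$. For variable fields, the existence theorem of \cite{DS} requires that suitably corrected translates of $A$ converge, and that $\M$ lie strictly below the levels of all the limit problems. See also \cite{DT,ST} for bounded fields in the local case.

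The basic tool of this theory is the \emph{diamagnetic inequality}
\begin{equation}\label{dia}
[\,|u|\,]_s^2\le\E(u),\qquad\text{where } [\rho]_s:=\|(-\Delta)^{s/2}\rho\|_2 .
\end{equation}
Its left-hand side does not see the field. To compute or even estimate quantities such as $\M$, one has to know how much is lost in \eqref{dia}. In the spirit of the uncertainty principle of Fefferman and Phong \cite{F}, one looks for an \emph{effective potential} which accounts for the loss. The strength of the field is not such a potential, as the examples in \cite{Du,Iw} show.

For $s=1$, effective potentials were found by Helffer and Mohamed \cite{HM} and by Shen \cite{Sh}, under conditions of polynomial or reverse H\"older type together with bounds on derivatives of the field. Poggi \cite{Po} treated irregular fields with a directionality condition by means of the landscape function, and Brownian averages of the magnetic phase were used in \cite{HQS} to bound eigenfunctions. For general fields, Kondratiev, Maz'ya and Shubin \cite{KMS} characterized discreteness of the spectrum through local eigenvalues and capacities. For $s<1$, the spaces defined by magnetic Gagliardo norms were identified with trace spaces in \cite{NVS}, when the field is bounded.

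In this paper we determine the loss in \eqref{dia}, up to universal constants, for arbitrary fields and for all the operators above. Only one property of $H$ is needed.

\begin{definition}
A nonnegative self-adjoint operator $H$ on $L^2(\R^N,\C)$ is \emph{dominated of order $s$} if $|e^{-tH}u|\le e^{-t(-\Delta)^s}|u|$ for all $t>0$ and $u\in L^2$. In this case $e^{-tH}$ has an integral kernel $k_t$, and we set
\begin{equation}\label{V}
\ell_t(x):=1-\int_{\R^N}|k_t(x,y)|\,dy,\qquad
\V(x):=\sum_{t\in\D}\frac{\ell_t(x)^2}{t},\qquad \D:=\{2^n:n\in\mathbb Z\}.
\end{equation}
\end{definition}

The number $\ell_t(x)\in[0,1]$ is the mass lost by interference up to time $t$. For $s=1$ and smooth $A$, the Feynman--Kac--It\^o formula shows that it lies within a factor two of the expectation of $1-\cos\Phi$. Here $\Phi$ is the flux through the loop formed by a Brownian path of duration $t$ from $x$ and a conditionally independent bridge with the same endpoints. For a constant field $B$ in $\R^3$ one has $\ell_t=1-1/\cosh(|B|t)$, so that $\V$ is comparable to $|B|$.

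\begin{theorem}[Converse diamagnetic inequality]\label{main}
Let $N\ge1$ and $0<s\le1$. There is $C=C(N,s)$ such that, for every dominated operator of order $s$:
\begin{enumerate}[label=(\roman*)]
\item every $u\in\HH$ satisfies
$$[\,|u|\,]_s^2+\int_{\R^N}\V|u|^2dx\le C\,\E(u);$$
\item for every nonnegative $\rho\in H^s(\R^N)$ with $\V\rho^2\in L^1$ there are $u_1,u_2,\ldots\in\HH$ such that
$$\sum_n|u_n|^2=\rho^2,\qquad \sum_n\E(u_n)\le C\Big([\rho]_s^2+\int_{\R^N}\V\rho^2dx\Big).$$
\end{enumerate}
\end{theorem}

Thus the least magnetic energy of a mixed state with density $\rho^2$, in the sense of Lieb \cite{L}, is comparable to the electric energy of $\rho$. A single function cannot be used in (ii). Indeed, for $s=1$ and a unit constant field in the plane, a function of modulus one on $B_R(0)$ has energy at least $cR^4$, while the right-hand side can be made of order $R^2$. To our knowledge, Theorem~\ref{main} is new also for the ordinary magnetic Laplacian.

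For the operator \eqref{operator} there is a formula which involves no heat kernel. Let
$$\hol(x,y,z):=\omega(x,y)\omega(y,z)\omega(z,x)$$
be the phase accumulated around a triangle.

\begin{theorem}[Nonlocal case]\label{main2}
Let $0<s<1$ and let $H=(-\Delta)^s_A$, with $A$ Borel and locally bounded, or more generally with $\omega$ as in Proposition~\ref{examples}. Then Theorem~\ref{main} remains true with $\V$ replaced by
$$\W(x):=\int_{\R^{2N}}\frac{|1-\hol(x,y,z)|^2}{(|x-y|+|x-z|)^{2N+2s}}\,dy\,dz .$$
\end{theorem}

Mixed states do not lower ground state energies, so we obtain a statement about single functions.

\begin{corollary}[Best constants]\label{best}
Let $\Omega\subset\R^N$ be measurable, let $V,W\ge0$ be measurable functions and let $2\le p<\infty$. Among functions $u$ which vanish outside $\Omega$ and satisfy $\int W|u|^p=1$, set
$$\M_{\rm mag}:=\inf_{u\in\HH}\Big(\E(u)+\int V|u|^2\Big),\qquad
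\M_{\rm el}:=\inf_{u\in H^s}\Big([u]_s^2+\int(V+\V)|u|^2\Big).$$
Then $C^{-1}\M_{\rm el}\le\M_{\rm mag}\le C\M_{\rm el}$, with $C=C(N,s)$. In the setting of Theorem~\ref{main2}, $\V$ can be replaced by $\W$.
\end{corollary}

In particular, $H$ and $(-\Delta)^s+\V$ have the same Hardy weights and satisfy the same weighted Sobolev inequalities. Their lowest Dirichlet eigenvalues are comparable on every set.

Next, let $\mathcal N(\Lambda)$ be the dimension of the spectral subspace of $H$ for $[0,\Lambda]$, and put $\nu:=N/(2s)$.

\begin{theorem}[Eigenvalues]\label{weyl}
There is $C=C(N,s)$ such that, for every dominated operator and every $\Lambda>0$,
$$C^{-1}\Lambda^{\nu}\,|\{\V\le\Lambda/C\}|\le\mathcal N(\Lambda)\le C\Lambda^{\nu}\,|\{\V\le C\Lambda\}| .$$
\end{theorem}

This is a counterpart, for arbitrary magnetic fields, of the bounds in \cite{F,Sh} and of the landscape law \cite{DFM}. Finally, we return to \eqref{M}. Let $2_s^*=2N/(N-2s)$ if $N>2s$, and $2^*_s=\infty$ otherwise.

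\begin{theorem}[Ground states]\label{ground}
Let $2<p<2^*_s$ and $\theta:=1-\nu(1-2/p)$. There is $K=K(N,s,p)$ such that, for every dominated operator, with $\lambda:=\operatorname{ess\,inf}\V$:
\begin{enumerate}[label=(\roman*)]
\item $K^{-1}(1+\lambda)^\theta\le\M\le K(1+\lambda)^\theta$;
\item if $\{\V\le K(1+\lambda)\}$ has finite measure, then $\M$ is attained; in the setting of Theorem~\ref{main2} the same is true if $\{\W\le K(1+\lambda)\}$ has finite measure;
\item the embedding $\HH\hookrightarrow L^p$ is compact if and only if all the sets $\{\V\le\Lambda\}$ have finite measure.
\end{enumerate}
\end{theorem}

No convergence of translates and no limit problem appear here. On the other hand, our constants are not sharp. Hence (ii) does not decide existence when the field at infinity is only slightly stronger than elsewhere, and we obtain no information on the shape of ground states.

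The main difficulty is part (ii) of Theorem~\ref{main}, which amounts to choosing a good gauge with no bound on the field. The classical choice \cite{U} needs small curvature. We use instead a gauge with values in a Hilbert space, built from large scales to small ones. At each scale we smooth it with $e^{-tH}$ and then restore its length, using a new direction of the Hilbert space where too much length has been lost. The key point, Lemma~\ref{renorm}, is that the defect inherited from the previous scale is reduced by a fixed factor. This comes from the inequality of Dembo, Kagan and Shepp \cite{DKS} on sums of independent variables. Theorems~\ref{weyl} and~\ref{ground} need only the easier part (i) and standard heat kernel arguments; compare \cite{LSW}.

Section~\ref{setting} describes the operators and their kernels. Section~\ref{prelim} contains the estimates for one step of the construction. Theorems~\ref{main} and~\ref{main2} are proved in Section~\ref{effective}, and their consequences in Section~\ref{existence}.

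\medskip
\noindent{\bf Notations.} $B_r(x)$ is the ball of center $x$ and radius $r$, $|E|$ is the measure of $E$, and $\|\cdot\|_q$ is the norm of $L^q(\R^N)$. The letter $\K$ stands for a separable complex Hilbert space, whose norm is written $|\cdot|$. We regard $\K$ as a subspace of $\K\oplus L^2$. Unless otherwise stated, positive constants $c,C$ depend only on $N$ and $s$. Pointwise statements hold almost everywhere, for each fixed value of the time parameters.

\section{Functional setting}\label{setting}

We write $P_t=e^{-t(-\Delta)^s}$ and denote its convolution kernel by $h_t$. This is a radial probability density with
$$0<h_t\le h_t(0)=h_1(0)t^{-\nu},\qquad \|h_t\|_2^2=h_{2t}(0).$$
For $s<1$ one also has $h_t(z)\le Ct|z|^{-N-2s}$, see \cite{BG}.

If $A\in L^2_{\rm loc}$ and $0\le V\in L^1_{\rm loc}$, the operator $-(\nabla-\iu A)^2+V$ is dominated of order $1$, see \cite{Si2}. By Bochner's subordination formula, its power of order $s$ is dominated of order $s$. For jump operators we set
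$$Du(x,y):=u(x)-\omega(x,y)u(y),\qquad
\E_\omega(u):=\frac{c_{N,s}}2\int_{\R^{2N}}\frac{|Du(x,y)|^2}{|x-y|^{N+2s}}\,dx\,dy,$$
where $c_{N,s}$ is chosen so that $\E_1(u)=[u]_s^2$.

\begin{proposition}\label{examples}
Let $0<s<1$ and let $\omega$ be measurable, with $|\omega|=1$ and $\omega(y,x)=\overline{\omega(x,y)}$. Assume that $|\omega(x,y)-1|/|x-y|$ is locally bounded. Then $\E_\omega$ is closed on $\HH=\{u\in L^2:\E_\omega(u)<\infty\}$, the space $C_c^\infty$ is dense in $\HH$, and the associated operator is dominated of order $s$.
\end{proposition}

In particular, for \eqref{operator} the space $\HH$ is the space $H^s_A$ of \cite{DS}.

\begin{proof}
Closedness follows from Fatou's lemma. We have
$$|D(\varphi u)(x,y)|\le|\varphi(x)||Du(x,y)|+|\varphi(x)-\varphi(y)||u(y)|.$$
Taking $\varphi=1-\chi(\cdot/R)$, with $\chi$ a cut-off function and $R\to\infty$, we see that compactly supported functions are dense in $\HH$. For functions supported in a fixed ball, $\E_\omega(u)+\|u\|_2^2$ is equivalent to the squared $H^s$ norm, because $|\omega(x,y)-1|\le C'\min\{1,|x-y|\}$ for $y$ in that ball. So $C_c^\infty$ is dense.

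Now restrict the integral defining $\E_\omega$ to $|x-y|>\eps$. The corresponding operator is $m_\eps-J^\omega_\eps$, where $m_\eps$ is a constant and $|J^\omega_\eps u|\le J^1_\eps|u|$. The exponential series gives
$$|e^{-t(m_\eps-J_\eps^\omega)}u|\le e^{-t(m_\eps-J_\eps^1)}|u|.$$
As $\eps\searrow0$ both semigroups converge strongly, by the monotone convergence theorem for forms \cite{Si1}. This proves domination.
\end{proof}

From now on $H$ is dominated of order $s$ and $S_t:=e^{-tH}$. Since $S_t$ maps $L^1\cap L^2$ boundedly into $L^\infty$, it has a kernel, and
$$|k_t(x,y)|\le h_t(x-y),\qquad k_t(y,x)=\overline{k_t(x,y)},\qquad
k_{\tau+t}(x,z)=\int k_\tau(x,y)k_t(y,z)\,dy .$$
Through this kernel, $S_t$ acts on bounded and on square integrable $\K$-valued functions. For the latter, $\E$ denotes the sum of the energies of the coordinates. Inequality \eqref{dia} follows by letting $t\to0$ in
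$$t^{-1}\langle|u|,|u|-P_t|u|\rangle\le t^{-1}\langle u,u-S_tu\rangle .$$

\begin{lemma}\label{kernel}
Let $\ell_*:=2^{-\nu-2}$. If $\tau\le t$, then $\ell_\tau\le\ell_t$. Moreover $\|k_t(x,\cdot)\|_2^2\le h_{2t}(0)$, and
$$\|k_t(x,\cdot)\|_2^2\ge\tfrac12h_{2t}(0)\qquad\text{whenever }\ell_t(x)\le\ell_* .$$
\end{lemma}

\begin{proof}
The semigroup law gives $\|k_t(x,\cdot)\|_1\le\|k_\tau(x,\cdot)\|_1$. Integrating the inequality $0\le h_t^2-|k_t|^2\le2h_t(0)(h_t-|k_t|)$ gives $0\le h_{2t}(0)-\|k_t(x,\cdot)\|_2^2\le2^{\nu+1}h_{2t}(0)\ell_t(x)$.
\end{proof}

\section{Preliminary estimates}\label{prelim}

We begin with two estimates on sums over scales. By the spectral theorem,
\begin{equation}\label{LP}
\sum_{t\in\D}\frac{\|u-S_tu\|_2^2}{t}\le C\,\E(u),\qquad
\sum_{t\in\D}\frac{\|\rho-P_t\rho\|_2^2}{t}\le C[\rho]_s^2 .
\end{equation}

\begin{lemma}[Oscillation]\label{osc}
For every nonnegative $\rho\in H^s$ there is $M\ge0$ with $\|M\|_2\le C[\rho]_s$ such that
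\begin{equation}\label{Mx}
\int h_t(x-y)|\rho(y)-\rho(x)|^2dy\le tM(x)^2\qquad\text{for all $t>0$}.
\end{equation}
The functions $G_t:=|\rho-P_t\rho|+\min\{\rho,\,tM^2/\rho\}$, where the minimum is zero if $\rho=0$, satisfy
\begin{equation}\label{G}
\sum_{t\in\D}\frac{\|G_t\|_2^2}{t}\le C[\rho]_s^2 .
\end{equation}
\end{lemma}

\begin{proof}
If $s<1$, take $M(x)^2=C\int|\rho(y)-\rho(x)|^2|x-y|^{-N-2s}dy$ and use the bound on $h_t$.

If $s=1$, let $M_e$ be the one-dimensional Hardy--Littlewood maximal function of $|\nabla\rho|$ in the direction $e\in S^{N-1}$. Then $|\rho(x+re)-\rho(x)|\le CrM_e(x)$ and $\|M_e\|_2\le C\|\nabla\rho\|_2$. Since $\int|z|^2h_t(z)dz=2Nt$, we can take $M^2=C\int_{S^{N-1}}M_e^2\,de$.

Finally, splitting the sum at $t=\rho^2/M^2$ gives
$$\sum_{t\in\D}\min\{\rho^2/t,\,tM^4/\rho^2\}\le4M^2 ,$$
and \eqref{G} follows from \eqref{LP}.
\end{proof}

\begin{lemma}[Almost orthogonality]\label{orth}
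Let $T_j>0$ satisfy $T_{j+1}\le T_j/2$ for $j\ge0$, and let $r_j\in L^2(\R^N,\K)$. If $\sum_j\|r_j\|_2^2/T_j<\infty$, then $u=\sum_jS_{T_j}r_j$ converges in $L^2$ and
$$\E(u)\le C\sum_j\|r_j\|_2^2/T_j .$$
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $\sum_j\|r_j\|_2<\infty$. Since $\|HS_T\|\le1/T$,
$$|\langle HS_{T_j}r_j,S_{T_l}r_l\rangle|\le\frac{\|r_j\|_2\|r_l\|_2}{T_j+T_l}
\le2^{-|j-l|/2}\,\frac{\|r_j\|_2}{\sqrt{T_j}}\,\frac{\|r_l\|_2}{\sqrt{T_l}} .$$
Summing over $j,l$ bounds the energy of the partial sums. We conclude because $\E$ is closed.
\end{proof}

The next lemma says that $S_tf$ is almost parallel at times much shorter than $t$.

\begin{lemma}[Decay of the variance]\label{var}
Let $L\ge2$, $0<\tau\le2t/L$, and let $f:\R^N\to\K$ satisfy $|f|\le1$. For a given $x$, put $f_0=S_{t+\tau}f(x)$ and write $k_\tau(x,y)=|k_\tau(x,y)|\vartheta(y)$ with $|\vartheta|=1$. Then
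$$\int h_\tau(x-y)\,|\vartheta(y)S_tf(y)-f_0|^2dy\le\frac6L\,(1-|f_0|^2)+9\,\ell_{2t}(x).$$
\end{lemma}

\begin{proof}
Let $X$ be the L\'evy process with densities $h_t$ started at $x$. Put $Y=X_\tau$, $Z=X_{\tau+t}$ and
$$c_1=\frac{k_\tau(x,Y)}{h_\tau(x-Y)},\qquad c_2=\frac{k_t(Y,Z)}{h_t(Y-Z)},\qquad
c_3=\frac{k_{\tau+t}(x,Z)}{h_{\tau+t}(x-Z)} .$$
These variables have modulus at most one, and $\Ex[c_1c_2\,|\,Z]=c_3$ by the semigroup law. Hence
$$\Ex|c_1c_2-c_3|^2\le1-\Ex|c_3|^2\le2\,\Ex(1-|c_3|)=2\ell_{\tau+t}(x).$$
Since $c_1S_tf(Y)=\Ex[c_1c_2f(Z)\,|\,Y]$, this implies
\begin{equation}\label{v1}
\Ex\big|c_1S_tf(Y)-\Ex[c_3f(Z)\,|\,Y]\big|^2\le2\ell_{\tau+t}(x).
\end{equation}

The variable $g=c_3f(Z)-f_0$ is a function of $Z$, with $\Ex g=0$ and $\Ex|g|^2\le1-|f_0|^2$. Consider the increments $\xi_i=X_{i\tau}-X_{(i-1)\tau}$, for $1\le i\le n:=\lfloor(\tau+t)/\tau\rfloor$, and note that $n\ge L/2$. The variables $\Ex[g\,|\,\xi_i]$ all have the same norm. They are the orthogonal projections of $g$ onto the spaces of centered functions of $\xi_i$, which are mutually orthogonal. Bessel's inequality gives, as in \cite{DKS},
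\begin{equation}\label{v2}
\Ex\big|\Ex[c_3f(Z)\,|\,Y]-f_0\big|^2\le\frac1n\,\Ex|g|^2\le\frac2L(1-|f_0|^2).
\end{equation}
Finally,
\begin{equation}\label{v3}
\Ex|(\vartheta(Y)-c_1)S_tf(Y)|^2\le\Ex(1-|c_1|)=\ell_\tau(x).
\end{equation}
The assertion follows from \eqref{v1}--\eqref{v3} and the monotonicity of $\ell_t$.
\end{proof}

We can now perform one step of the construction. We use the map
$$\Phi(v,\kappa):=\big(v,\,(1-|v|^2)\kappa\big)\in\K\oplus L^2,\qquad |v|\le1,\quad|\kappa|\le1 .$$
It commutes with multiplication by complex numbers of modulus one, and it satisfies
\begin{gather}
\max\big\{|v|,\tfrac{\sqrt3}2|\kappa|\big\}\le|\Phi(v,\kappa)|\le1,\label{Phi1}\\
|\Phi(v,\kappa)-\Phi(v_0,\kappa_0)|\le3|v-v_0|+(1-|v_0|^2)|\kappa-\kappa_0| .\label{Phi2}
\end{gather}

\begin{lemma}[Renormalization]\label{renorm}
There is $C_0=C_0(N,s)\ge1$ with the following property. Let $t>0$, let $\sigma:\R^N\to\K$ satisfy $|\sigma|\le1$, and put $v=S_t\sigma$. Then there is $\sigma':\R^N\to\K\oplus L^2$ such that
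\begin{equation}\label{r1}
|v|\le|\sigma'|\le1,\qquad|\sigma'-v|\le2(1-|v|^2),
\end{equation}
and, whenever $L\ge2$ and $0<\tau\le2t/L$,
\begin{equation}\label{r2}
1-|S_\tau\sigma'|^2\le C_0\Big(\frac{1-|S_{t+\tau}\sigma|^2}{L}+\ell_{4t}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Define $\zeta(x)=k_t(x,\cdot)/\|h_t\|_2\in L^2$, so that $|\zeta|\le1$. Let $a=3^{-\nu/2}/4$ and $\Pi(w)=w/\max\{|w|,a\}$. We set
$$\kappa=S_t\zeta,\qquad w=\Phi(v,\kappa),\qquad\sigma'=\Pi(w).$$
By \eqref{Phi1} we have $|v|\le|w|\le|\sigma'|\le1$. Also $|w-v|\le1-|v|^2$ and $|\sigma'-w|\le1-|w|\le1-|v|^2$. This gives \eqref{r1}.

Fix $x$. If $\ell_{4t}(x)>\ell_*$, then \eqref{r2} holds as soon as $C_0\ge1/\ell_*$. So assume $\ell_{4t}(x)\le\ell_*$, and put
$$v_0=S_{t+\tau}\sigma(x),\qquad\kappa_0=S_{t+\tau}\zeta(x),\qquad w_0=\Phi(v_0,\kappa_0),\qquad d=1-|v_0|^2 .$$
Since $\kappa_0=k_{2t+\tau}(x,\cdot)/\|h_t\|_2$ and $2t+\tau\le3t$, Lemma~\ref{kernel} gives $|\kappa_0|^2\ge3^{-\nu}/2$. Hence $|w_0|\ge2a$ by \eqref{Phi1}.

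We apply Lemma~\ref{var} to $f=\sigma$ and to $f=\zeta$, and keep the notation of its proof. By \eqref{Phi2},
\begin{equation}\label{r3}
\Ex|\vartheta(Y)w(Y)-w_0|^2\le C\Big(\frac dL+\ell_{2t}(x)\Big)+Cd^2\Big(\frac1L+\ell_{2t}(x)\Big)
\le C\Big(\frac dL+\ell_{2t}(x)\Big).
\end{equation}

Let $e=w_0/|w_0|$. Every vector $z$ satisfies
\begin{equation}\label{r4}
1-\Re\langle\Pi(z),e\rangle\le2a^{-2}|z-w_0|^2 .
\end{equation}
Indeed, if $|z|\ge a$, the left-hand side equals $\frac12|z/|z|-e|^2\le2|z-w_0|^2/|w_0|^2$. If $|z|<a$, it is at most $2$, while $|z-w_0|\ge a$.

Now $S_\tau\sigma'(x)=\Ex\big[|c_1|\,\Pi(\vartheta(Y)w(Y))\big]$ and $\Ex(1-|c_1|)=\ell_\tau(x)$. Therefore \eqref{r3} and \eqref{r4} yield
$$1-|S_\tau\sigma'(x)|\le1-\Re\langle S_\tau\sigma'(x),e\rangle\le\ell_\tau(x)+C\Big(\frac dL+\ell_{2t}(x)\Big).$$
Since $1-|z|^2\le2(1-|z|)$, we obtain \eqref{r2}.
\end{proof}

\section{Effective potentials}\label{effective}

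\subsection{General case}
We prove the two parts of Theorem~\ref{main} separately.

\begin{proof}[Proof of Theorem~\ref{main} (i)]
Let $u\in\HH$ and $\rho=|u|$. By \eqref{dia} we have $\rho\in H^s$, so Lemma~\ref{osc} applies. The measure $(h_t(x-y)-|k_t(x,y)|)\,dy$ is nonnegative, has mass $\ell_t(x)$ and is bounded by $h_t(x-y)\,dy$. By the Cauchy--Schwarz inequality and \eqref{Mx},
$$|S_tu(x)|\le P_t\rho(x)-\int\big(h_t(x-y)-|k_t(x,y)|\big)\rho(y)\,dy
\le P_t\rho(x)-\ell_t(x)\rho(x)+\sqrt{t\ell_t(x)}\,M(x).$$
Where $\rho>0$ we have $\sqrt{t\ell_t}\,M\le\frac12\ell_t\rho+\frac12tM^2/\rho$. Hence
$$\ell_t\rho\le2|u-S_tu|+2|\rho-P_t\rho|+tM^2/\rho .$$
Since also $\ell_t\rho\le\rho$, it follows that $\ell_t\rho\le2|u-S_tu|+2G_t$ on all of $\R^N$. We square, divide by $t$, integrate and sum over $t\in\D$. The assertion follows from \eqref{LP}, \eqref{G} and \eqref{dia}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (ii)]
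We may assume $\rho\not\equiv0$. Put $Q=[\rho]_s^2+\int\V\rho^2$, which is positive. Fix $L=L(N,s)\in\D$ with $L\ge4C_0^2$. Choose $t_0\in\D$ with $\|\rho\|_2^2/t_0\le Q$, and let $t_j=t_0L^{-j}$.

\smallskip
\emph{Step 1: the gauge.} Let $\sigma_0=0$. Given $\sigma_j$, put $v_j=S_{t_j}\sigma_j$ and let $\sigma_{j+1}$ be the function provided by Lemma~\ref{renorm} with $t=t_j$. All these functions take values in $\K=\bigoplus_{j\ge0}L^2$. Define
$$\delta_0=1,\qquad\delta_{j+1}=C_0\big(L^{-1}\delta_j+\ell_{4t_j}\big).$$
We claim that
\begin{equation}\label{defect}
1-|S_\tau\sigma_j|^2\le\delta_j\qquad\text{for every }\tau\in(0,2t_j].
\end{equation}
This is clear for $j=0$. If $\tau\le2t_{j+1}$, then $t_j+\tau\le2t_j$, so the inductive step is \eqref{r2}.

By the choice of $L$,
$$\frac{\delta_{j+1}}{\sqrt{t_{j+1}}}\le\frac12\,\frac{\delta_j}{\sqrt{t_j}}+C\,\frac{\ell_{4t_j}}{\sqrt{4t_j}} .$$
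Young's inequality for sequences gives $\sum_j\delta_j^2/t_j\le C(t_0^{-1}+\V)$. Consequently
\begin{equation}\label{sumdefect}
\sum_{j\ge0}\frac{\|\rho\,\delta_j\|_2^2}{t_j}\le CQ .
\end{equation}

\smallskip
\emph{Step 2: the increments.} We write
$$r_j:=\rho\sigma_{j+1}-S_{t_j}(\rho\sigma_j)=\rho(\sigma_{j+1}-v_j)+\big(\rho v_j-S_{t_j}(\rho\sigma_j)\big).$$
By \eqref{r1} and \eqref{defect}, the first term has norm at most $2\rho\delta_j$.

For the second term fix $x$, let $Y$ have density $h_{t_j}(x-\cdot)$, and put
$$F=\frac{k_{t_j}(x,Y)}{h_{t_j}(x-Y)}\,\sigma_j(Y).$$
Then $|F|\le1$, $\Ex F=v_j(x)$ and $\Ex|F-v_j(x)|^2\le1-|v_j(x)|^2\le\delta_j(x)$. At the point $x$, the second term equals
$$\Ex\big[(\rho(x)-\rho(Y))F\big]=(\rho-P_{t_j}\rho)\,v_j+\Ex\big[(\rho(x)-\rho(Y))(F-v_j)\big].$$
The last expectation has norm at most
$$2(\rho+P_{t_j}\rho)\le4\rho+2|\rho-P_{t_j}\rho| .$$
By \eqref{Mx}, if $\rho(x)>0$ its norm is also at most
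$$M\sqrt{t_j\delta_j}\le\rho\delta_j+t_jM^2/\rho .$$
Altogether $|r_j|\le3\rho\delta_j+4G_{t_j}$. By \eqref{G} and \eqref{sumdefect},
\begin{equation}\label{sumr}
\sum_{j\ge0}\frac{\|r_j\|_2^2}{t_j}\le CQ .
\end{equation}

\smallskip
\emph{Step 3: the limit.} Since $\sigma_0=0$, the definition of $r_j$ gives
$$\rho\sigma_n=\sum_{j<n}S_{t_{j+1}+\cdots+t_{n-1}}\,r_j ,$$
where $S_0$ is the identity. By \eqref{sumr} we have $\sum_j\|r_j\|_2<\infty$. Hence $\rho\sigma_n$ converges in $L^2$ to
$$u=\sum_{j\ge0}S_{T_j}r_j,\qquad T_j=\sum_{l>j}t_l=\frac{t_j}{L-1}.$$
Lemma~\ref{orth} and \eqref{sumr} give $\E(u)\le CQ$. Moreover, by \eqref{r1} and \eqref{defect},
$$0\le\rho-|\rho\sigma_{j+1}|\le\rho(1-|v_j|)\le\rho\delta_j ,$$
and the right-hand side tends to zero in $L^2$ by \eqref{sumdefect}. Thus $|u|=\rho$. The coordinates $u_n$ of $u$ in an orthonormal basis of $\K$ have the required properties.
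\end{proof}

\subsection{Nonlocal case}
When $s<1$, the heat semigroup can be replaced by averages over single jumps.

\begin{proof}[Proof of Theorem~\ref{main2}]
For part (i) we use the identity
$$(1-\hol(x,y,z))\,u(x)=Du(x,y)+\omega(x,y)Du(y,z)+\omega(x,y)\omega(y,z)Du(z,x).$$
The quantity $|x-y|+|x-z|$ is comparable to the diameter $d$ of the triangle, which is symmetric in the vertices. Moreover $\int d^{-2N-2s}dz\le C|x-y|^{-N-2s}$. Hence $\int\W|u|^2\le C\E_\omega(u)$, and (i) follows from \eqref{dia}.

We turn to part (ii). Let $\rho\not\equiv0$ and $Q=[\rho]_s^2+\int\W\rho^2$. Choose $R_0$ with $R_0^{-2s}\|\rho\|_2^2\le Q$, and put $R_j=R_0L^{-j}$, where $L\ge2$ will be fixed below. Let $\chi\ge0$ be supported in $B_1(0)$, with $\int\chi=1$ and $\sqrt\chi$ Lipschitz. Put $\chi_j=R_j^{-N}\chi(\cdot/R_j)$.

Start from a constant unit vector $\sigma_0$. Given $\sigma_j$ with $|\sigma_j|=1$, set
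$$v(x)=\int\chi_j(x-z)\omega(x,z)\sigma_j(z)\,dz,\qquad
\kappa(x)=\sqrt{\chi_j(x-\cdot)}\;\omega(x,\cdot)\in L^2,\qquad
\sigma_{j+1}=\frac{\Phi(v,\kappa)}{|\Phi(v,\kappa)|}.$$
The denominator is at least $\sqrt3/2$, because $|\kappa|=1$. Let $e_j(x)^2$ be the average of $|D\sigma_j(x,z)|^2$ over $z\in B_{2R_j}(x)$. Let $\beta_j(x)^2$ be the average of $|1-\hol(x,y,z)|^2$ over $y,z\in B_{2R_j}(x)$. Summing a geometric series under the integral sign, we find
\begin{equation}\label{beta}
\sum_{j\ge0}R_j^{-2s}\beta_j^2\le C\,\W .
\end{equation}
Since $|v-\sigma_j|\le Ce_j$, we have
\begin{equation}\label{incr}
1-|v|^2\le C\min\{1,e_j\},\qquad|\sigma_{j+1}-\sigma_j|\le Ce_j .
\end{equation}

Let $|x-y|\le2R_{j+1}$, and let $b(x,y)^2$ be the average of $|1-\hol(x,y,z)|^2$ over $z\in B_{2R_j}(x)$. From $\omega(x,y)\omega(y,z)=\hol(x,y,z)\,\omega(x,z)$ we get
\begin{align*}
Dv(x,y)={}&-\int\big(\chi_j(x-z)-\chi_j(y-z)\big)D\sigma_j(x,z)\,dz\\
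&+\int\chi_j(y-z)\big(1-\hol(x,y,z)\big)\omega(x,z)\sigma_j(z)\,dz .
\end{align*}
Hence $|Dv(x,y)|\le CL^{-1}e_j(x)+Cb(x,y)$. In the same way, $|D\kappa(x,y)|\le CL^{-1}+Cb(x,y)$. Then \eqref{Phi2} and \eqref{incr} give
$$|D\sigma_{j+1}(x,y)|\le CL^{-1}e_j(x)+Cb(x,y).$$
Averaging the square over $y\in B_{2R_{j+1}}(x)$, we obtain
$$e_{j+1}\le C_1L^{-1}e_j+C_1L^{N/2}\beta_j ,$$
where $C_1$ does not depend on $L$. Since $s<1$, we can fix $L$ so that $C_1L^{s-1}\le1/2$.

Put $\eps_j=\sum_{l\ge j}e_l$. By $e_0\le2$, \eqref{beta} and Young's inequality for sequences,
\begin{equation}\label{sume}
\sum_{j\ge0}R_j^{-2s}\eps_j^2\le C\sum_{j\ge0}R_j^{-2s}e_j^2\le C\big(R_0^{-2s}+\W\big).
\end{equation}
By \eqref{incr}, at almost every point where $\rho>0$ the vectors $\sigma_j$ converge to a unit vector $\sigma$, and $|\sigma-\sigma_j|\le C\eps_j$. Let $u=\rho\sigma$ at these points and $u=0$ elsewhere. Then $|u|=\rho$ and
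$$|Du(x,y)|\le|\rho(x)-\rho(y)|+\min\{\rho(x),\rho(y)\}\,|D\sigma(x,y)| .$$
For $2R_{j+1}<|x-y|\le2R_j$ we use $|D\sigma(x,y)|\le C\eps_j(x)+C\eps_j(y)+|D\sigma_j(x,y)|$. For $|x-y|>2R_0$ we use $|D\sigma|\le2$. In view of \eqref{sume},
$$\E_\omega(u)\le2[\rho]_s^2+CR_0^{-2s}\|\rho\|_2^2+C\sum_{j\ge0}R_j^{-2s}\int\rho^2\eps_j^2\,dx\le CQ .$$
Taking the coordinates of $u$ completes the proof.
\end{proof}

\section{Existence of minimizers}\label{existence}

\subsection{Best constants}

\begin{proof}[Proof of Corollary~\ref{best}]
The inequality $\M_{\rm el}\le C\M_{\rm mag}$ follows from Theorem~\ref{main} (i).

For the converse, let $\rho$ be admissible for $\M_{\rm el}$, with finite energy. Replacing $\rho$ by $|\rho|$, we may assume $\rho\ge0$. The functions $u_n$ of Theorem~\ref{main} (ii) vanish outside $\Omega$. By the triangle inequality in $L^{p/2}(W\,dx)$,
$$\sum_n\Big(\E(u_n)+\int V|u_n|^2\Big)\ge\M_{\rm mag}\sum_n\Big(\int W|u_n|^p\Big)^{2/p}
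\ge\M_{\rm mag}\Big(\int W\rho^p\Big)^{2/p}=\M_{\rm mag}.$$
The left-hand side is at most $C\big([\rho]_s^2+\int(V+\V)\rho^2\big)$. The proof with $\W$ is the same.
\end{proof}

\subsection{Eigenvalues}
We denote the Hilbert--Schmidt norm by $\|\cdot\|_{\rm HS}$. By Lemma~\ref{kernel},
\begin{equation}\label{HS}
\|1_ES_t\|_{\rm HS}^2=\int_E\|k_t(x,\cdot)\|_2^2\,dx\le|E|\,h_{2t}(0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{weyl}]
Let $\Pi_\Lambda$ be the spectral projection of $H$ for $[0,\Lambda]$.

For the upper bound, let $E=\{\V\le2C\Lambda\}$, with $C$ as in Theorem~\ref{main}. Every $u$ in the range of $\Pi_\Lambda$ satisfies $\int_{E^c}|u|^2\le\frac12\|u\|_2^2$. Summing over an orthonormal basis of this range gives
$$\tfrac12\,\mathcal N(\Lambda)\le\|1_E\Pi_\Lambda\|_{\rm HS}^2\le e^2\,\|1_ES_{1/\Lambda}\|_{\rm HS}^2\le e^2|E|\,h_{2/\Lambda}(0),$$
which is the required estimate.

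For the lower bound, let $\gamma=\log(1/\ell_*)$ and choose $t\in\D$ with $\gamma\le t\Lambda<2\gamma$. Let $E$ be any subset of finite measure of $\{\V\le\ell_*^2\Lambda/(2\gamma)\}$. On $E$ we have $\ell_t^2\le t\V\le\ell_*^2$. By Lemma~\ref{kernel} and \eqref{HS},
\begin{align*}
\tfrac12|E|\,h_{2t}(0)&\le\|1_ES_t\Pi_\Lambda\|_{\rm HS}^2+\|1_ES_t(1-\Pi_\Lambda)\|_{\rm HS}^2\\
&\le\mathcal N(\Lambda)+e^{-t\Lambda}\|1_ES_{t/2}\|_{\rm HS}^2
\le\mathcal N(\Lambda)+\tfrac14|E|\,h_{2t}(0).
\end{align*}
Therefore $\mathcal N(\Lambda)\ge c\Lambda^\nu|E|$.
\end{proof}

\subsection{Ground states}
Here $2<p<2^*_s$, constants may also depend on $p$, and $\|u\|^2:=\E(u)+\|u\|_2^2$. The fractional Gagliardo--Nirenberg inequality and \eqref{dia} give
\begin{equation}\label{GN}
\|u\|_p^2\le C\,\E(u)^{1-\theta}\|u\|_2^{2\theta}.
\end{equation}

\begin{lemma}[Test functions]\label{test}
Let $\Lambda\ge1$, and choose $t\in\D$ with $\ell_*^2/2<t\Lambda\le\ell_*^2$. For almost every $x$ with $\V(x)\le\Lambda$, the function $f_x=k_t(\cdot,x)$ satisfies
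$$\|f_x\|^2\le C\Lambda^{1+\nu},\qquad\|f_x\|_p^2\ge c\,\Lambda^{1+\nu-\theta}.$$
\end{lemma}

\begin{proof}
We have $f_x=S_{t/2}k_{t/2}(\cdot,x)$. Hence $\E(f_x)\le h_t(0)/t$ and $\|f_x\|_2^2\le h_t(0)$, which gives the first bound.

Since $\ell_t(x)^2\le t\V(x)\le\ell_*^2$, Lemma~\ref{kernel} gives $\|f_x\|_2^2\ge c\Lambda^\nu$. As $\|f_x\|_1\le1$, H\"older's inequality yields $\|f_x\|_p^2\ge\|f_x\|_2^{4(p-1)/p}$. The second bound follows, because $2\nu(p-1)/p=1+\nu-\theta$.
\end{proof}

\begin{lemma}[Loss of compactness]\label{loss}
Let $w_n\rightharpoonup0$ in $\HH$. Then $w_n\to0$ in $L^2(E)$ for every set $E$ of finite measure. If $\Lambda>0$ and $\{\V\le\Lambda\}$ has finite measure, then
$$\|w_n\|_p^2\le C\Lambda^{-\theta}\|w_n\|^2+o(1).$$
In the setting of Theorem~\ref{main2}, the same holds with $\W$ in place of $\V$.
\end{lemma}

\begin{proof}
The operator $1_ES_t$ is compact by \eqref{HS}, and $\|w_n-S_tw_n\|_2^2\le t\,\E(w_n)$. Letting $n\to\infty$ and then $t\to0$ proves the first assertion.

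Take $E=\{\V\le\Lambda\}$. Theorem~\ref{main} (i) gives $\|w_n\|_2^2\le C\E(w_n)/\Lambda+o(1)$, and we conclude by \eqref{GN}. For $\W$ we use Theorem~\ref{main2} instead.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ground}]
(i) Since $\HH\ne\{0\}$, Theorem~\ref{main} (i) shows that $\lambda<\infty$. It also gives $(1+\lambda)\|u\|_2^2\le C\|u\|^2$, and the lower bound follows from \eqref{GN}. The upper bound follows from Lemma~\ref{test} with $\Lambda=1+\lambda$.

(ii) Let $\Lambda=K(1+\lambda)$ and $\M_\infty=\Lambda^\theta/C$, with $C$ as in Lemma~\ref{loss}. By the upper bound just proved, $\M_\infty>\M$ if $K=K(N,s,p)$ is large enough.

Let $\{u_n\}$ be a minimizing sequence. Up to a subsequence, $u_n\rightharpoonup u$ in $\HH$ and, by Lemma~\ref{loss}, $u_n\to u$ almost everywhere. Put $w_n=u_n-u$ and $\alpha=\|u\|_p^p\in[0,1]$. The Brezis--Lieb lemma \cite{BL} gives $\|w_n\|_p^p\to1-\alpha$. By Lemma~\ref{loss},
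$$\M=\|u\|^2+\lim_n\|w_n\|^2\ge\M\alpha^{2/p}+\M_\infty(1-\alpha)^{2/p}.$$
Since $\alpha^{2/p}+(1-\alpha)^{2/p}\ge1$ and $\M_\infty>\M>0$, we must have $\alpha=1$. Hence $u$ is a minimizer, and $\M^{1/(p-2)}u$ solves \eqref{prob}.

(iii) If all the sublevel sets have finite measure, compactness follows from Lemma~\ref{loss} by letting $\Lambda\to\infty$.

Conversely, suppose that $\{\V\le\Lambda\}$ has infinite measure for some $\Lambda\ge1$. Choose points $x_n$ in this set, with $|x_n|\to\infty$, at which Lemma~\ref{test} applies. The functions $f_{x_n}$ are bounded in $\HH$ and bounded away from zero in $L^p$. They tend to zero almost everywhere, since $|f_{x_n}|\le h_t(\cdot-x_n)$. So the embedding is not compact.
\end{proof}

\begin{remark}
Consider \eqref{operator} in $\R^3$, with $A\in C^2$ and $B=\nabla\times A$. Assume that, as $|x|\to\infty$,
$$|B(x)|\to\infty,\qquad\sup_{B_1(x)}|\nabla^2A|=O\big(|B(x)|^{3/2}\big).$$
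The mid-point rule is exact for affine potentials. So, for $y,z\in B_r(x)$ and $r=\eps|B(x)|^{-1/2}$, the argument of $\hol(x,y,z)$ is $-\frac12B(x)\cdot((y-x)\times(z-x))+O(\eps^3)$. The first term has size $\eps^2$ on a fixed fraction of these triangles. Fixing $\eps$ small, we get $\W(x)\ge c'|B(x)|^s$ for large $|x|$, with some $c'>0$.

By Theorem~\ref{ground} (ii), ground states exist for every $2<p<6/(3-2s)$. In this example no corrected translates of $A$ remain locally bounded, so the hypotheses of \cite{DS} fail.
\end{remark}

\end{document}
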